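\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\def\RR{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\HH{{\cal H}}
\def\dif{\,{\rm d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\nr}[2]{\|#1\|_{(#2)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\begin{document}
\title{Spherical geometry and finite forcibility of graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph limit is finitely forcible if finitely many subgraph densities determine it.
Lov\'asz and Szegedy asked whether this is the case for the graphon on the two-dimensional sphere in which two points are adjacent when they are less than $90^\circ$ apart.
We answer the question in the affirmative.
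More generally, the limit of dense random geometric graphs on a sphere is finitely forcible in every dimension and for every distance threshold, with or without random noise on the edges.
Every graph with approximately the subgraph densities of the noiseless model is close to a geometric graph in the edit distance, with a polynomial dependence between the two errors.
The proof gives a way of forcing a highly symmetric graphon by constraints that are not polynomial.
\end{abstract}

\section{Introduction}

Large dense graphs are modelled by graphons, which are symmetric measurable functions from the square of a probability space to $[0,1]$; see~\cite{LS06} and the monograph~\cite{book}.
A graphon is finitely forcible if the densities of finitely many graphs determine it.
These graphons are exactly the unique optimal solutions of extremal problems on subgraph densities~\cite{CKM}.
The basic example comes from quasirandom graphs~\cite{CGW,Tho}: the densities of edges and $4$-cycles determine the limit of Erd\H os-R\'enyi random graphs.
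Lov\'asz and S\'os~\cite{LSos} extended this to stochastic block models.

Lov\'asz and Szegedy~\cite{LS11} set out to understand which other structures can be forced, and conjectured that all of them are topologically simple.
Glebov, Kr\'al' and Volec~\cite{GKV} refuted one of these conjectures by a graphon assembled from parts, some of which supply coordinates for the others.
Their method led to further counterexamples~\cite{CKKN,GKK,GKL}, and to the theorem that every graphon becomes finitely forcible once suitable auxiliary parts are attached to it~\cite{CKM,KLNS}.

These results do not help to decide whether a \emph{given} graphon is finitely forcible, since nothing may be attached to it.
Besides block models, positive answers are known for monotone polynomial level sets in $[0,1]^2$ and some iterated constructions~\cite{LS11}, and for a family of analytic graphons recently designed by Zhang~\cite{Zhang}.
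As a test case in higher dimension, Lov\'asz and Szegedy included the following among the open problems of~\cite{LS11}.

\begin{question}[Lov\'asz and Szegedy]
\label{q}
Consider the graphon on the two-dimensional sphere with the uniform measure that equals $1$ on pairs of points closer than $90^\circ$ and $0$ on other pairs. Is it finitely forcible?
\end{question}

For $d\ge1$ and $\tau\in(-1,1)$, the \emph{spherical graphon} $W_{d,\tau}$ is defined on the unit sphere $\Sp^d\subseteq\RR^{d+1}$ by $W_{d,\tau}(p,q)=1$ if $p\cdot q\ge\tau$, and $W_{d,\tau}(p,q)=0$ otherwise.
Graphs sampled from it are the spherical random geometric graphs, a standard model of networks with latent geometry (see, e.g.,~\cite{BDER}).
Question~\ref{q} concerns $W_{2,0}$.

\begin{theorem}
\label{thm-main}
The graphon $W_{d,\tau}$ is finitely forcible for every $d\ge1$ and $\tau\in(-1,1)$.
So is the graphon $\alpha W_{d,\tau}+\beta(1-W_{d,\tau})$ for all $\alpha,\beta\in[0,1]$.
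\end{theorem}

Thus finitely many subgraph densities force an arbitrary graphon to be a sphere, with its round metric and its uniform measure.
We derive Theorem~\ref{thm-main} from the following quasirandomness theorem for geometric graphs.
Here $t(H,\cdot)$ is the homomorphism density and $\delta_1$ is the edit distance.

\begin{theorem}
\label{thm-stab}
For every $d\ge1$ and $\tau\in(-1,1)$, there exist $k$ and $C$ with the following property.
If a graphon $U$ satisfies $|t(H,U)-t(H,W_{d,\tau})|\le\eps$ for all graphs $H$ with at most $k$ vertices, then
\[\delta_1(U,W_{d,\tau})\le C\eps^{1/(8d+28)}.\]
\end{theorem}

The constructions mentioned above describe the graphon by exact polynomial identities between rooted densities, typically using degrees as coordinates.
On the sphere, all vertices look alike, and the evident identities are transcendental.
For example, codegrees in $W_{2,0}$ measure angles, and it is the cosines of the angles that satisfy an algebraic relation.
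Approximating the cosine by a polynomial shows only that the solutions are \emph{close} to the sphere.
It does not exclude, say, a very fine discretization.

We overcome this as follows.
We define a penalty $e^2$, built from smooth functions of rooted densities, that vanishes on $W_{d,\tau}$.
We show that $e$ bounds linearly, in weak norms, the errors in the vertex measure and in the neighborhoods of vertices.
Using the symmetry of the sphere, we deduce that the relevant smooth statistics of a graphon differ from those of $W_{d,\tau}$ by only $O(e^2)$.
Hence, replacing smooth functions with polynomials changes the penalty by a small fraction \emph{of the penalty itself}, and the approximation error can be absorbed.

Some ingredients are known.
The calculus of rooted densities is from~\cite{Raz,LS11}, and we arrange the argument around groups of constraints as in~\cite{GKV}.
Recovering points of a sphere from the eigenvectors that correspond to linear functions is a standard idea in statistics~\cite{ADC}.
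The use of distance energies to detect the uniform measure goes back at least to Stolarsky~\cite{Sto} (also see~\cite{BSSW}), and a related positivity argument appears in~\cite{Zhang}.

\section{Notation}
\label{sect-notation}

All graphs are finite and simple.
A \emph{kernel} on a probability space $\Omega$ is a bounded measurable function on $\Omega^2$, and a \emph{graphon} is a symmetric kernel with values in $[0,1]$.
The density of a graph $H$ in a symmetric kernel $U$ is
\[t(H,U)=\int_{\Omega^{V(H)}}\prod_{ij\in E(H)}U(x_i,x_j)\dif x.\]
A graphon $W$ is \emph{finitely forcible} if there is $k$ such that every graphon that has the same densities as $W$ of graphs with at most $k$ vertices has the same densities of all graphs.
It suffices to consider competing graphons on $[0,1]$.
The distance $\delta_1(U,W)$ is the infimum of ${\mathbb E}|U(x,y)-W(p,q)|$, where $(x,p)$ and $(y,q)$ are independent samples from a coupling of the two probability spaces.
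If it is zero, then all densities in $U$ and $W$ agree.

For kernels $A$ and $B$, the expressions $AB$, $A^2$ and $f(A)$ are meant pointwise.
We write $\int A$ for the integral over $\Omega^2$, $\ip AB=\int AB$, and $A^T(x,y)=A(y,x)$.
The operator product is $(A\circ B)(x,y)=\int A(x,x')B(x',y)\dif x'$, and $A\circ f$ is the image of a function (or a measure) $f$ under the integral operator $A$.
If $\pi$ is a polynomial with $\pi(0)=0$, then $\pi[A]$ is its value at $A$ computed with the operator product.

A \emph{density expression} is a linear combination of densities $t(H,U)$.
A \emph{rooted expression} is defined in the same way, except that each graph has two distinct roots whose variables are not integrated, so its value is a kernel.
It is \emph{free} if the roots are non-adjacent in each of its graphs.
Both $U$ and $1$ are rooted expressions.
The operator product of two rooted expressions is a free rooted expression.
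The pointwise product of a rooted expression and a free one creates no parallel edges, so it is a rooted expression, which is free if both factors are.
The integral of a rooted expression is a density expression.
So is the integral of any polynomial in values $A(x_i,x_j)$, $i\ne j$, of free rooted expressions.

From now on, $d$ and $\tau$ are fixed.
We write $W=W_{d,\tau}$, $\Sp=\Sp^d$, and $\sigma$ for the uniform probability measure on $\Sp$. We set
\[n=d+1,\qquad a=2d+6,\qquad m=2a+1,\]
and let $\eps_k(U)$ be the maximum of $|t(H,U)-t(H,W)|$ over graphs with at most $k$ vertices.
A kernel on $\Sp$ is \emph{zonal} if it is a Borel function of $z=p\cdot q$, and we identify it with this function on $[-1,1]$.
Zonal kernels commute under $\circ$.
If $A$ is a rooted expression, then $A$ also denotes its value in the graphon $U$ under consideration, and $\ov A$ denotes its value in $W$. The kernel $\ov A$ is zonal.

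For a $C^k$ function $f$ on $\Sp$ or on a power of $\Sp$, let $\nr fk$ be the largest supremum norm of a derivative of $f$ of order at most $k$ along the rotation fields $p_i\partial_j-p_j\partial_i$.
This is equivalent to the usual $C^k$ norm.
For a zonal kernel $g$, the norm $\nr gk$ is at most a constant times $\|g\|_{C^k[-1,1]}$, and it bounds the $C^k$ norm on each compact subinterval of $(-1,1)$ up to a constant.
For a signed measure $\omega$ on $\Sp$, let $\omega(f)=\int f\dif\omega$ and
\[\nr\omega{-k}=\sup\{|\omega(f)|:\nr fk\le1\}.\]
Applying this definition twice, and using that zonal kernels commute with rotations, we get
\begin{equation}
\label{eq-basic}
|(\omega\otimes\omega')(g)|\le\nr\omega{-k}\nr{\omega'}{-k}\nr g{2k}
\quad\mbox{and}\quad
\nr{A\circ f}k\le\|A\|_1\nr fk,
\end{equation}
where $A$ is zonal and $f$ is a function on $\Sp$ or a zonal kernel.

We need the following standard facts on spherical harmonics~\cite{DX,Sze}.
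Let $\HH_l$ be the space of harmonics of degree $l$.
Let $P_l^d$ be the Gegenbauer polynomial of degree $l$, determined by $P_l^d(1)=1$ and
\[(1-z^2)P''-dzP'+l(l+d-1)P=0.\]
The kernel of the projection onto $\HH_l$ is $\dim\HH_l\cdot P^d_l(z)$; for $l=1$ it is $nz$.
By the Funk-Hecke formula, a zonal kernel $A$ acts on $\HH_l$ as multiplication by
\[c_d\int_{-1}^1A(z)P^d_l(z)(1-z^2)^{d/2-1}\dif z,\]
where $c_d>0$.
For fixed $k$, the quantities $\dim\HH_l$, $\|P^d_l\|_{C^k[-1,1]}$ and $\nr fk/\|f\|_2$ for $f\in\HH_l$ are bounded by a polynomial in $l$.
Finally, the components $f_l\in\HH_l$ of a function $f$ satisfy $\sum_l(1+l)^{2k}\|f_l\|_2^2\le C_k\nr fk^2$.

\section{Functions on the sphere}

This section contains two lemmas that do not involve graphs.
The first says that a measure is nearly uniform if its potential is nearly equal to that of $\sigma$.
The important points are that the bound is linear, and that the potential is tested only against the measure itself, which may have finite support.

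By the Funk-Hecke and Rodrigues formulas (see, e.g.,~\cite{BSSW}), the eigenvalue of $(1-z)^{3/2}$ on $\HH_l$ is a positive constant times
\[\prod_{i=0}^{l-1}\frac{i-3/2}{i+d+3/2}.\]
This is positive unless $l=1$.
Hence, we can fix a constant $c$ such that the eigenvalues $\gamma_l$ of
\[G_*(z)=(1-z)^{3/2}+cz\]
lie between two positive multiples of $(1+l)^{-d-3}$.

\begin{lemma}
\label{lm-potential}
There exists $C_*$ such that every probability measure $\mu$ on $\Sp$ satisfies
\[\nr{\mu-\sigma}{-a}\le C_*\int|G_*\circ(\mu-\sigma)|\dif\mu.\]
\end{lemma}

\begin{proof}
Let $\nu=\mu-\sigma$, $u=G_*\circ\nu$ and $\delta=\int|u|\dif\mu$.
The Hilbert norm given by $\|f\|_*^2=\sum_l\gamma_l^{-1}\|f_l\|_2^2$ is equivalent to the Sobolev norm of order $(d+3)/2$.
This order exceeds $d/2$, so $\|f\|_\infty\le C\|f\|_*$ and $\|fg\|_*\le C\|f\|_*\|g\|_*$.
Expanding in harmonics, we see that $\|u\|_*$ is finite and that $\nu(f)=\ip fu_*$ whenever $\|f\|_*$ is finite.
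Since $\sigma(u)=0$,
\[\|u\|_*^2=\nu(u)=\mu(u)\le\delta.\]
Let $\nr fa\le1$.
As $2a\ge3(d+3)$, we have $f=G_*\circ g$ with $\|g\|_*=O(1)$.
Then $\nu(f)=\sigma(gu)=\mu(gu)-\nu(gu)$, and so
\[|\nu(f)|\le\|g\|_\infty\delta+\|gu\|_*\|u\|_*\le C\|g\|_*\bigl(\delta+\|u\|_*^2\bigr)=O(\delta).\qedhere\]
\end{proof}

The second lemma recovers a function near the boundary of a cap from caps that cross this boundary.
Let $T_j(z)=\max\{z-\tau,0\}^j$, and fix a compact interval $I\subseteq(2\tau^2-1,1)$ of positive length.

\begin{lemma}
\label{lm-boundary}
There exist an integer $b\ge m$ and a constant $C$ such that the following holds.
For every $p\in\Sp$, every function $f$ with $\nr fb\le1$ can be written as
\[f(q)=\sum_{i=0}^{m-1}\sum_{j=m}^{m+1}(p\cdot q-\tau)^i\,(T_j\circ g_{ij})(q)+(p\cdot q-\tau)^mf_*(q),\]
where $\nr{g_{ij}}a\le C$, $\nr{f_*}a\le C$, and each $g_{ij}$ is supported in $\{q:p\cdot q\in I\}$.
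\end{lemma}

\begin{proof}
By symmetry, we may fix $p$.
We show that for every $k$ there is $k'\ge k$ with the following property.
If $\nr f{k'}\le1$, then there are $g_m$ and $g_{m+1}$ with the required support and with $\nr{g_j}k=O(1)$ such that $f-T_m\circ g_m-T_{m+1}\circ g_{m+1}$ vanishes where $p\cdot q=\tau$.
This difference then equals $(p\cdot q-\tau)f_1$ with $\nr{f_1}{k-1}=O(1)$, and $m$ iterations give the lemma.

Let $r=\arccos\tau$.
For unit vectors $\xi,\xi'\perp p$, the points $q=p\cos r+\xi\sin r$ and $q'=p\cos\theta+\xi'\sin\theta$ satisfy
\[q\cdot q'-\tau=\sin r\sin\theta\,(\xi\cdot\xi'-c),\qquad\mbox{where }c=c(\theta)=\cot r\tan(\theta/2).\]
If $\cos\theta\in I$, then $c$ stays in a compact subset of $(-1,1)$.
For such $\theta$, the function $T_j(q\cdot q')$ is a zonal kernel in $\xi,\xi'\in\Sp^{d-1}$.
Let $F_{jl}(\theta)$ be its eigenvalue on harmonics of degree $l$.
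We claim that each derivative of $F_{jl}$ is bounded by a polynomial in $l$, and that for some $C'$,
\begin{equation}
\label{eq-lower}
F_{m,l}(\theta)^2+F_{m+1,l}(\theta)^2\ge(2+l)^{-C'}.
\end{equation}
If $d=1$, then $l\in\{0,1\}$ and $F_{jl}=(\sin r\sin\theta)^j(1-c)^j/2$, so this is clear.

Suppose that $d\ge2$.
Let $P=P_l^{d-1}$, $\lambda=l(l+d-2)$ and $\varrho(s)=(1-s^2)^{(d-3)/2}$.
Then $F_{jl}=c_{d-1}(\sin r\sin\theta)^jM_j$, where
\[M_j=\int_c^1(s-c)^jP(s)\varrho(s)\dif s.\]
This gives the bound on derivatives.
For ${\cal L}\phi=(1-s^2)\phi''-(d-1)s\phi'$, integration by parts yields
\[\int_c^1({\cal L}\phi+\lambda\phi)P\varrho\dif s=(1-c^2)\varrho(c)\bigl(\phi(c)P'(c)-\phi'(c)P(c)\bigr).\]
If $\phi=(s-c)^j$, then ${\cal L}\phi$ is $j(j-1)(1-c^2)(s-c)^{j-2}$ plus a combination of $(s-c)^{j-1}$ and $(s-c)^j$ with bounded coefficients.
Taking $j=m+1,\ldots,2$, we obtain $|M_{j-2}|=O\bigl((1+\lambda)(|M_{j-1}|+|M_j|)\bigr)$.
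Taking $j=1$ and $j=0$, we bound $|P(c)|$ and $|P'(c)|$ in the same way by $|M_0|+|M_1|$.

To prove \eqref{eq-lower}, it remains to bound $P(c)^2+P'(c)^2$ from below by a negative power of $2+l$, and we may assume that $l\ge1$.
The function $\lambda P^2+(1-s^2)P'^2$ has derivative $2(d-2)sP'^2$, so it is smallest at $s=0$.
For even $l$,
\[|P_l^{d-1}(0)|=\prod_{i=1}^{l/2}\frac{2i-1}{2i+d-3},\]
which has order $l^{-(d-2)/2}$.
For odd $l$, we have $P'(0)=lP^{d-1}_{l-1}(0)$.
This proves \eqref{eq-lower}.

Expand $f(p\cos r+\xi\sin r)=\sum_lf_l(\xi)$ in harmonics on $\Sp^{d-1}$.
Fix a non-zero smooth function $\chi(\theta)\ge0$ supported where $\cos\theta\in I$.
Let $N_l$ be the mean of $\chi(F_{m,l}^2+F_{m+1,l}^2)$ when $\theta$ is the angle between $p$ and a uniform point of $\Sp$, and set
\[g_j(p\cos\theta+\xi'\sin\theta)=\chi(\theta)\sum_l\frac{F_{jl}(\theta)}{N_l}f_l(\xi').\]
By \eqref{eq-lower}, the series converges in $C^k$ with bounded norm if $k'$ is large enough.
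By the definition of $N_l$, the value of $T_m\circ g_m+T_{m+1}\circ g_{m+1}$ at $p\cos r+\xi\sin r$ is $\sum_lf_l(\xi)$.
\end{proof}

\section{Spherical graphon}

We next collect three properties of rooted densities in $W$.
The first is that a combination of path densities is close to the inner product.

\begin{lemma}
\label{lm-paths}
For every $N\ge1$, there is a polynomial $\pi$ with $\pi(0)=\pi'(0)=0$ such that $\pi[W]$ and $\pi[W]\circ\pi[W]$ belong to $C^N[-1,1]$ and have positive derivative on $[-1,1]$.
\end{lemma}

\begin{proof}
Let $\lambda_l$ be the eigenvalue of $W$ on $\HH_l$.
The Funk-Hecke formula gives $\lambda_0>\lambda_1>0$.
Together with the differential equation of $P^d_l$ and the identity $(P_l^d)'=\frac{l(l+d-1)}dP^{d+2}_{l-1}$, it also gives $\lambda_l=\lambda_1P^{d+2}_{l-1}(\tau)$ for $l\ge1$.
Since $|\tau|<1$, standard bounds~\cite{Sze} yield that $|\lambda_l|<\lambda_1$ for $l\ge2$ and $\lambda_l=O(1/l)$.
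Let
\[\pi_j(s)=\frac1{\sqrt n}\Bigl(\frac s{\lambda_1}\Bigr)^j\frac{s-\lambda_0}{\lambda_1-\lambda_0}.\]
Then $\pi_j[W]=\sqrt n\,z+\sum_{l\ge2}\pi_j(\lambda_l)\dim\HH_l\cdot P^d_l(z)$.
By dominated convergence, this tends to $\sqrt n\,z$ in $C^N[-1,1]$ as $j\to\infty$.
Likewise, $\pi_j[W]\circ\pi_j[W]$ tends to $z$.
\end{proof}

Let $Z=\{-1,2\tau^2-1,1\}$. This set contains the inner products at which the boundaries of two caps touch or coincide.

\begin{lemma}
\label{lm-singular}
Let $B=(Wu_1+v_1)\circ(Wu_2+v_2)$, where $u_1,u_2,v_1,v_2\in C^N[-1,1]$.
Then $B$ is $C^N$ outside $Z$, and $|B^{(j)}(z)|\le C\dist(z,Z)^{-2j}$ for $0\le j\le N$.
\end{lemma}

\begin{proof}
Fix $p$, and let $q=q(\theta)$ move along a great circle with $p\cdot q=z=\cos\theta$.
Let $h_1(o)=o\cdot p-\tau$ and $h_2(o)=o\cdot q-\tau$.
Then $B(z)$ is a sum of integrals $\int_RF\dif\sigma$, where $F$ is a $C^N$ function of $(o,\theta)$ and the region $R$ is given by the signs of $h_1$ and $h_2$.

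The Gram determinant of the spherical gradients $\nabla h_1$ and $\nabla h_2$ has the form $\Gamma+h_1c_1+h_2c_2$, where $c_1$ and $c_2$ are polynomials in $h_1$, $h_2$ and $z$, and $\Gamma=(1-z)(1+z-2\tau^2)$.
Consider the smooth vector field
\[\Xi=|\nabla h_1|^2\nabla h_2-(\nabla h_1\cdot\nabla h_2)\nabla h_1-\frac{h_1c_1}{1-\tau^2}\nabla h_2.\]
The derivative $\Xi h_1$ is a smooth multiple of $h_1$.
Since $|\nabla h_2|^2=1-(h_2+\tau)^2$, the function $\Xi h_2-\Gamma$ is a smooth multiple of $h_2$.
Hence, as long as $\Gamma\ne0$, the flow of $\Xi'=-(\partial_\theta h_2)\Xi/\Gamma$ in time $\theta$ preserves the signs of $h_1$ and $h_2$, and
\[\frac{\rm d}{{\rm d}\theta}\int_RF\dif\sigma=\int_R\bigl(\partial_\theta F+{\rm div}(F\Xi')\bigr)\dif\sigma.\]
By iteration, the $j$-th derivative in $\theta$ is $O(|\Gamma|^{-j})$.
The lemma follows, because ${\rm d}/{\rm d}z=-(\sin\theta)^{-1}{\rm d}/{\rm d}\theta$ and both $|\Gamma|$ and $\sin^2\theta$ are at least a constant times $\dist(z,Z)$.
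\end{proof}

Let $\Delta$ be the rooted expression $U\circ(1-U)$. It is non-negative in every graphon.

\begin{lemma}
\label{lm-diagonal}
We have $\ov\Delta(z)=\sqrt{1-z}\,\varphi(z)$, where $\varphi$ is continuous and positive on $[-1,1]$ and analytic at $z=1$.
\end{lemma}

\begin{proof}
Let $p\cdot q=\cos\theta$, and let $R$ be the length of the projection of a uniform point of $\Sp$ to a plane containing $p$ and $q$.
Condition on $R$.
If $R>|\tau|$, then the two caps become arcs that differ by a rotation by $\theta$, and their set difference has angle $\min\{\theta,2\arccos(|\tau|/R)\}$. Otherwise, the difference is null.
Since ${\mathbb P}(R>s)=(1-s^2)^{(d-1)/2}$ for $0\le s<1$, the function $\ov\Delta$ is continuous and non-decreasing in $\theta$, and for small $\theta$ its derivative is
\[\frac1{2\pi}\Bigl(1-\frac{\tau^2}{\cos^2(\theta/2)}\Bigr)^{(d-1)/2}.\]
So $\ov\Delta/\sin(\theta/2)$ extends to a positive even analytic function of $\theta$ near zero.
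\end{proof}

\section{Constraints}
\label{sect-constraints}

We now define five groups of constraints.
The $i$-th group is written as $E_i(U)=0$, where $E_i$ is a non-negative functional that vanishes on $W$.
The first three groups involve functions that are not polynomials, so they are not constraints on finitely many densities.

Take $b$ from Lemma~\ref{lm-boundary}, set $L=2b+2$ and $N=2L+2$, and take $\pi$ from Lemma~\ref{lm-paths}.
Define free rooted expressions
\[S=\pi[U]\qquad\mbox{and}\qquad K=S\circ S.\]
Let $J$ be a compact interval whose interior contains the values of $S$ and $K$ in all graphons.
The map $z\mapsto\ov K(z)$ is a $C^N$ change of variable.
Hence, functions $u(\ov K)$, where $u$ is a polynomial, are dense in $C^k[-1,1]$ for $k\le N$, and their first $k$ derivatives at a point can be prescribed.
We set
\[w=\ov K-\ov K(\tau)\qquad\mbox{and}\qquad Z'=\ov K(Z).\]
The ratio $w(z)/(z-\tau)$ lies between two positive constants.

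An \emph{edge expression} is a rooted expression $Uu(K)+v(K)$, where $u$ and $v$ are polynomials.
If $B$ is the operator product of two edge expressions, such as $\Delta$, define $\zeta_B:J\to\RR$ by $\zeta_B(\ov K(z))=\ov B(z)$, and by $\zeta_B=0$ outside the range of $\ov K$.
Lemma~\ref{lm-singular} gives
\begin{equation}
\label{eq-zeta}
|\zeta_B^{(j)}(s)|=O\bigl(\dist(s,Z')^{-2j}\bigr)\qquad\mbox{for }0\le j\le N.
\end{equation}
We suppress these singularities by the non-negative polynomials
\[\rho(s)=\prod_{s'\in Z'}(s-s')^{2N+2}\qquad\mbox{and}\qquad\rho_0(s)=\frac{\rho(s)}{(s-\ov K(1))^{2N+2}}.\]

\begin{description}
\item[Group 1: Coordinate constraints.]
Fix $h_S,h_K\in C^N(J)$ with positive derivatives such that $h_S(\ov S(z))=h_K(\ov K(z))=nz$.
With $\Theta=h_S(S)$, let
\[E_1=\|\Theta\circ\Theta-\Theta\|_2^2+\int\Bigl(\int\Theta(x,y)^2\dif y-n\Bigr)^2\dif x+\|h_K(K)-\Theta\|_2^2.\]

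\item[Group 2: Distance constraint.]
By Lemma~\ref{lm-diagonal}, the function $\zeta_\Delta^2$ is $C^N$ up to the point $\ov K(1)$ from the left.
Let $\zeta_0$ equal $\zeta_\Delta^2$ to the left of this point, and extend it to the right as a $C^N$ function.
Let
\[E_2=\int\rho_0(K)\bigl(\Delta^2-\zeta_0(K)\bigr)^2.\]
By \eqref{eq-zeta}, both $\rho_0\zeta_0$ and $\rho_0\zeta_0^2$ are in $C^N(J)$.

\item[Group 3: Boundary constraints.]
For $0\le i<m$, choose a polynomial $u_i$ with $u_i(\ov K)-(z-\tau)^i=O(|z-\tau|^m)$, and let $A_i=Uu_i(K)$.
For $j\in\{m,m+1\}$, we choose an edge expression $V_j=Uu(K)+v(K)$ as follows.
First choose $u$ such that $u(\ov K)-(z-\tau)^j$ vanishes at $\tau$ together with its first $b$ derivatives.
Then $u(\ov K)=O(|w|^m)$ and $Wu(\ov K)-T_j\in C^b[-1,1]$.
So $v$ can be chosen to make $\nr{\ov V_j-T_j}b$ as small as we wish.

In Lemma~\ref{lm-boundary}, replace $(z-\tau)^i$ with $u_i(\ov K)$ and move the difference to the last term. Then replace $T_j$ with $\ov V_j$.
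If $\nr{\ov V_j-T_j}b$ is small enough, every $f$ with $\nr fb\le1$ is thus written as
\begin{equation}
\label{eq-decomp}
f(q)=\sum_{i,j}u_i(\ov K(p\cdot q))(\ov V_j\circ g_{ij})(q)+(p\cdot q-\tau)^mf_*(q)+f_0(q),
\end{equation}
where $g_{ij}$ are as in the lemma, $\nr{f_*}a=O(1)$ and $\nr{f_0}b\le1/2$.
We fix such $V_j$, set $B_{ij}=A_i\circ V_j$, and let
\[E_3=\sum_{i,j}\int\rho(K)\bigl(B_{ij}-\zeta_{B_{ij}}(K)\bigr)^2.\]
By \eqref{eq-zeta}, both $\rho\zeta_{B_{ij}}$ and $\rho\zeta_{B_{ij}}^2$ are in $C^N(J)$.

\item[Group 4: Degree constraints.]
By Lemma~\ref{lm-diagonal}, there is a polynomial $u_*$ divisible by $\rho_0$ such that $u_*(\ov K)\varphi-(1-z)$ vanishes at $z=1$ together with its first $a+1$ derivatives.
Then
\begin{equation}
\label{eq-ustar}
|u_*(\ov K)|=O\bigl(\rho_0(\ov K)\,\ov\Delta\bigr),
\end{equation}
and $u_*(\ov K)\ov\Delta-G_*\in C^a[-1,1]$ by Lemmas~\ref{lm-singular} and~\ref{lm-diagonal}.
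Choose a polynomial $v_*$ such that $G=u_*(K)\Delta+v_*(K)$ satisfies $\nr{\ov G-G_*}a\le1/(2C_*)$.
Let $E_4$ be the sum of
\[\int\Bigl(\int A(x,y)\dif y-\int\ov A\Bigr)^2\dif x\]
over the two rooted expressions $A=G$ and $A=U(K-\ov K(\tau))^m$.

\item[Group 5: Threshold constraints.]
Let $\eta_0>0$ be a constant that depends only on $d$, $\tau$ and $\pi$; it is specified in the proof of Claim~\ref{cl-threshold}.
For $0\le i\le m$, choose a polynomial $v_i$ with
\[\|iWw^{i-1}+v_i'(\ov K)\|_1\le\eta_0,\]
where the first term is zero for $i=0$.
With $F_i=U(K-\ov K(\tau))^i+v_i(K)$, let
\[E_5=\sum_{i=0}^m\Bigl|\int F_i-\int\ov F_i\Bigr|.\]
\end{description}

\section{Forcing}

Let $U$ be a graphon on $[0,1]$, and define $e\ge0$ by
\[e^2=E_1+E_2+E_3+E_4+E_5.\]
Our goal is to bound $e^2$ by a multiple of $\eps_k(U)$ for some $k$.
Claims~\ref{cl-coord}--\ref{cl-rows} place $U$ on the sphere with errors $O(e)$.
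Claims~\ref{cl-product}--\ref{cl-smooth} show that smooth statistics have errors $O(e^2)$.
Claim~\ref{cl-absorb} passes to polynomials.

Constants in $O(\cdot)$ may depend on the choices made in Section~\ref{sect-constraints}, but not on $U$ or on the test functions.
In all the claims, we assume that $E_1\le1/(100n)$.
For a map $\psi:[0,1]\to\Sp$ and a kernel $g$ on $\Sp$, we write $g^\psi(x,y)=g(\psi(x),\psi(y))$.

\begin{claim}
\label{cl-coord}
There is a measurable map $\psi:[0,1]\to\Sp$ such that the kernels $X=S-\ov S^\psi$ and $Y=K-\ov K^\psi$ have $L_2$ norm $O(e)$.
\end{claim}

\begin{proof}
Let $\Pi$ be the kernel of the projection onto the span of the eigenfunctions of $\Theta$ with eigenvalues above $1/2$.
The distance of a real $\lambda$ from $\{0,1\}$ is at most $2|\lambda^2-\lambda|$, so $\|\Theta-\Pi\|_2\le2\sqrt{E_1}$.
Together with the second term of $E_1$, this shows that the function $x\mapsto\|\Pi(x,\cdot)\|_2-\sqrt n$ has $L_2$ norm at most $3\sqrt{E_1}$.
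The rank of $\Pi$ is the integer $\|\Pi\|_2^2$, and so it equals $n$.

Write $\Pi(x,y)=n\,\phi(x)\cdot\phi(y)$, where the coordinates of $\sqrt n\,\phi:[0,1]\to\RR^n$ are orthonormal.
Since $\|\Pi(x,\cdot)\|_2=\sqrt n\,|\phi(x)|$, the function $|\phi|-1$ has $L_2$ norm $O(e)$.
Let $\psi=\phi/|\phi|$, with an arbitrary fixed value where $\phi=0$.
Then $\|\phi-\psi\|_2=O(e)$.
Hence, $\Pi$, $h_S(S)$ and $h_K(K)$ are all within $O(e)$ of $(nz)^\psi$ in $L_2$.
The claim follows, since $h_S'$ and $h_K'$ are bounded away from zero.
\end{proof}

We fix $\psi$. Let $\mu$ be the image of the Lebesgue measure under $\psi$, and let $\nu=\mu-\sigma$.

\begin{claim}
\label{cl-measure}
We have $\nr\nu{-a}=O(e)$.
\end{claim}

\begin{proof}
By Group 2, the kernel $\rho_0(K)\Delta^2-(\rho_0\zeta_0)(K)$ has $L_2$ norm $O(e)$.
The functions $\rho_0$ and $\rho_0\zeta_0$ are Lipschitz, so Claim~\ref{cl-coord} allows us to replace $K$ with $\ov K^\psi$:
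\[\bigl\|\rho_0(\ov K^\psi)\bigl(\Delta+\ov\Delta^\psi\bigr)\bigl(\Delta-\ov\Delta^\psi\bigr)\bigr\|_2=O(e).\]
As $\Delta\ge0$, this and \eqref{eq-ustar} give $\|u_*(\ov K^\psi)(\Delta-\ov\Delta^\psi)\|_2=O(e)$.
Therefore $\|G-\ov G^\psi\|_2=O(e)$.
By Group 4, the function
\[x\mapsto\int\ov G^\psi(x,y)\dif y-\int\ov G=(\ov G\circ\nu)(\psi(x))\]
has $L_2$ norm $O(e)$.
Lemma~\ref{lm-potential} and the choice of $v_*$ now give $\nr\nu{-a}\le O(e)+\nr\nu{-a}/2$.
\end{proof}

Since $m$ is odd and $0\le U\le1$, we have
\begin{equation}
\label{eq-sign}
(W^\psi-U)(w^\psi)^m=|W^\psi-U|\,|w^\psi|^m.
\end{equation}
Let $D(x)$ be the integral of this kernel over its second variable.
It counts the wrong adjacencies at $x$, weighted by their distance from the threshold.

\begin{claim}
\label{cl-D}
We have $\|D\|_2=O(e)$.
\end{claim}

\begin{proof}
The kernel $Ww^m$ is $C^{m-1}$. By Claim~\ref{cl-measure}, each row of $(Ww^m)^\psi$ has integral $\int Ww^m+O(e)$.
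By Group 4 and Claim~\ref{cl-coord}, the row integrals of $U(w^\psi)^m$ differ from $\int Ww^m$ by $O(e)$ in $L_2$.
\end{proof}

From now on, each kernel $A$ on $[0,1]$ that we compare with the sphere comes with a zonal kernel $\ov A$, its \emph{model}.
The model of a rooted expression is its value in $W$, and the model of $A^T$ is $\ov A$.
We measure the error in a row of $A$, and the error against a zonal kernel $g$, by
\begin{align}
\omega^A_x(f)&=\int A(x,y)f(\psi(y))\dif y-(\ov A\circ f)(\psi(x))\nonumber\\
&=\int(A-\ov A^\psi)(x,y)f(\psi(y))\dif y+\nu\bigl(\ov A(\psi(x),\cdot)f\bigr),\label{eq-omega}\\
\Lambda_A(g)&=\ip A{g^\psi}-\ip{\ov A}g=\ip{A-\ov A^\psi}{g^\psi}+(\nu\otimes\nu)(\ov Ag).\label{eq-Lambda}
\end{align}
The last equality holds because $\nu(\Sp)=0$ and zonal kernels have constant row integrals.
Each $\omega^A_x$ is a finite signed measure, and
\begin{equation}
\label{eq-chain}
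\omega_x^{A\circ B}(f)=\int A(x,y)\,\omega^B_y(f)\dif y+\omega^A_x(\ov B\circ f).
\end{equation}
Finally, let
\[[A]^2=\int\bigl(\nr{\omega^A_x}{-b}^2+\nr{\omega^{A^T}_x}{-b}^2\bigr)\dif x.\]

\begin{claim}
\label{cl-rows}
We have $[U]=O(e)$.
\end{claim}

\begin{proof}
Let $R_{ij}=\rho(\ov K^\psi)(B_{ij}-\ov B_{ij}^\psi)$.
As in the proof of Claim~\ref{cl-measure}, Group 3 gives $\|R_{ij}\|_2=O(e)$.
So the function
\[r(x)=e+D(x)+\|Y(x,\cdot)\|_2+\sum_{i,j}\|R_{ij}(x,\cdot)\|_2\]
has $L_2$ norm $O(e)$.
Fix $x$ and a function $f$ with $\nr fb\le1$.
We apply $\omega^U_x$ to the terms of \eqref{eq-decomp}, where $p=\psi(x)$.
Since $T_m$ is $C^a$, the term containing $f_*$ contributes $O(D(x)+e)$ by \eqref{eq-omega} and Claim~\ref{cl-measure}.

The term containing $g=g_{ij}$ contributes $\omega_x^{A_i}(\ov V_j\circ g)+O(\|Y(x,\cdot)\|_2)$.
By \eqref{eq-chain},
\[\omega_x^{A_i}(\ov V_j\circ g)=\omega_x^{B_{ij}}(g)-\int A_i(x,y)\,\omega_y^{V_j}(g)\dif y.\]
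We estimate both terms on the right using \eqref{eq-omega}.
The kernel $\ov V_j$ is $C^a$, and hence so is $\ov B_{ij}$ by \eqref{eq-basic}. Thus the terms with $\nu$ are $O(e)$.
The function $g$ is supported where $p\cdot q\in I$, and $\rho(\ov K)$ is bounded away from zero on $I$. Therefore $\omega_x^{B_{ij}}(g)=O(r(x))$.
Next,
\[|V_j-\ov V_j^\psi|=O\bigl(|Y|+|U-W^\psi|\,|w^\psi|^m\bigr).\]
So $\omega_y^{V_j}(g)=O(r(y))$, and the integral over $y$ is $O(e)$.

The term $f_0$ contributes at most $\nr{\omega^U_x}{-b}/2$.
Taking the supremum over $f$, we obtain $\nr{\omega^U_x}{-b}=O(r(x))$.
\end{proof}

We say that $A$ is \emph{$c$-controlled} if $|A|\le c$, $|\ov A|\le c$ and $[A]\le ce$.
The kernels $1$ and $U$ are $O(1)$-controlled by Claims~\ref{cl-measure} and~\ref{cl-rows}.
If $A$ is $c$-controlled and $g$ is zonal, then $Ag^\psi$ with the model $\ov Ag$ is $O(c\nr gb)$-controlled, because $\omega_x^{Ag^\psi}(f)=\omega_x^A(g(\psi(x),\cdot)f)$.

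\begin{claim}
\label{cl-product}
If $A$ and $B$ are $O(1)$-controlled, then so is $A\circ B$ with the model $\ov A\circ\ov B$, and every zonal $g$ satisfies
\[\Lambda_{A\circ B}(g)=\Lambda_A(\ov B\circ g)+\Lambda_B(\ov A\circ g)+O(e^2\nr g{2b}).\]
\end{claim}

\begin{proof}
The first statement follows from \eqref{eq-chain} and \eqref{eq-basic}.
The value $\ip{A\circ B}{g^\psi}$ is the average over $y$ of the integral of $g$ with respect to the measure
\[\bigl(\ov A(\psi(y),\cdot)\sigma+\omega_y^{A^T}\bigr)\otimes\bigl(\ov B(\psi(y),\cdot)\sigma+\omega_y^B\bigr).\]
Expand the product.
The first three terms give $\ip{\ov A\circ\ov B}g$, $\Lambda_A(\ov B\circ g)$ and $\Lambda_B(\ov A\circ g)$.
The fourth is at most $[A][B]\nr g{2b}$ in absolute value by \eqref{eq-basic} and the Cauchy-Schwarz inequality.
\end{proof}

By induction on $j$, the claim shows that the $j$-th operator power $A$ of $U$ satisfies $\Lambda_A(g)=j\Lambda_U(W^{\circ(j-1)}\circ g)+O(e^2\nr g{2b})$.
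Combining this with \eqref{eq-Lambda} and Claim~\ref{cl-measure}, we get
\begin{equation}
\label{eq-X}
\ip X{g^\psi}=\Lambda_U(\pi'[W]\circ g)+O(e^2\nr g{2b}).
\end{equation}
We need a similar formula for $Y$ in which the test kernel need not be smooth. This is why $K$ was chosen to be a square.
Let $Q=2\pi'[W]\circ\ov S$, which is a $C^N$ zonal kernel.

\begin{claim}
\label{cl-Y}
If $A$ is $c$-controlled, then $\ip AY=\Lambda_U(Q\circ\ov A)+O(ce^2)$.
\end{claim}

\begin{proof}
We use the decomposition
\[Y=X\circ X+X\circ\ov S^\psi+\ov S^\psi\circ X+\bigl(\ov S^\psi\circ\ov S^\psi-\ov K^\psi\bigr).\]
The first term contributes at most $c\|X\|_2^2$.
The second contributes
\[\ip X{(\ov A\circ\ov S)^\psi}+\iint X(x,y)\,\omega_x^A\bigl(\ov S(\psi(y),\cdot)\bigr)\dif x\dif y,\]
which is $\Lambda_U(Q\circ\ov A)/2+O(ce^2)$ by \eqref{eq-X}.
The same holds for the third term, with $A^T$ in place of $A$.
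The last term contributes $\nu(F)$, where
\begin{align*}
F(o)&=\iint A(x,y)\ov S(\psi(x),o)\ov S(\psi(y),o)\dif x\dif y\\
&=\ip{\ov S}{\ov A\circ\ov S}+\nu\bigl(\ov S(\cdot,o)\,(\ov A\circ\ov S)(\cdot,o)\bigr)+\int\ov S(\psi(x),o)\,\omega^A_x(\ov S(\cdot,o))\dif x.
\end{align*}
Since $N\ge a+b$, the function $F$ is a constant plus a function with $\nr\cdot a$-norm $O(ce)$.
Hence, $\nu(F)=O(ce^2)$.
\end{proof}

The next claim is the main use of the fact that $W$ is $\{0,1\}$-valued with a single threshold.
It shows that finitely many constraints control all zonal tests.

\begin{claim}
\label{cl-threshold}
Every zonal $g$ satisfies $\Lambda_U(g)=O(e^2\nr gm)$.
\end{claim}

\begin{proof}
Let $\kappa=\max_{0\le i\le m}|\Lambda_U(w^i)|$.
By \eqref{eq-sign} and \eqref{eq-Lambda},
\[\int D=(\nu\otimes\nu)(Ww^m)-\Lambda_U(w^m).\]
Suppose that $\nr gm\le1$.
Taylor's theorem at $z=\tau$ gives $g=\sum_{i<m}c_iw^i+\tilde g$, where the coefficients $c_i$, the ratio $\tilde g/w^m$ and the norm $\nr{W\tilde g}{m-1}$ are bounded.
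By \eqref{eq-Lambda}, $|\Lambda_U(\tilde g)|$ is at most a constant times $\int D$ plus $|(\nu\otimes\nu)(W\tilde g)|$.
Since $m-1=2a$, we conclude from \eqref{eq-basic} that
\begin{equation}
\label{eq-kappa}
|\Lambda_U(g)|\le C_0\nr gm\bigl(\kappa+\nr\nu{-a}^2\bigr)
\end{equation}
for every zonal $g$.
The constant $C_0$ depends only on $d$, $\tau$ and $\ov K$, and not on the polynomials $v_i$.
The constant in Group 5 is $\eta_0=1/(2C_0\nr Qm)$.

Fix $i$, and consider the $O(1)$-controlled kernel
\[A=iU(w^{i-1})^\psi+v_i'(\ov K)^\psi\quad\mbox{with the model}\quad\ov A=iWw^{i-1}+v_i'(\ov K).\]
Substituting $K=\ov K^\psi+Y$ into $F_i$ and expanding, we obtain
\[\int F_i-\int\ov F_i=\Lambda_U(w^i)+(\nu\otimes\nu)(v_i(\ov K))+\ip AY+O(e^2).\]
By Group 5 and Claims~\ref{cl-measure} and~\ref{cl-Y}, it follows that $\Lambda_U(w^i)=-\Lambda_U(Q\circ\ov A)+O(e^2)$.
We have $\nr{Q\circ\ov A}m\le\eta_0\nr Qm$, so \eqref{eq-kappa} gives $\kappa\le\kappa/2+O(e^2)$.
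Thus $\kappa=O(e^2)$, and the claim follows from \eqref{eq-kappa}.
\end{proof}

Claim~\ref{cl-threshold} turns \eqref{eq-X} and Claim~\ref{cl-Y} into
\begin{equation}
\label{eq-second}
\ip X{g^\psi}=O(e^2\nr g{2b})\qquad\mbox{and}\qquad\ip AY=O(ce^2),
\end{equation}
where $g$ is zonal and $A$ is $c$-controlled.

For $f\in C^L(J)$, $\Phi\in C^L(J^{12})$ and a rooted expression $B$, consider the statistics
\[s_{B,f}(U)=\int Bf(K),\qquad
s_\Phi(U)=\int\Phi\Bigl(\bigl(S(x_i,x_j),K(x_i,x_j)\bigr)_{1\le i<j\le4}\Bigr)\dif x_1\cdots\dif x_4.\]
They are density expressions if $f$ and $\Phi$ are polynomials.

\begin{claim}
\label{cl-smooth}
If $B$ is $1$, $\Delta$ or one of the expressions $B_{ij}$, then
\[s_{B,f}(U)-s_{B,f}(W)=O(e^2\|f\|_{C^L}).\]
Moreover, $s_\Phi(U)-s_\Phi(W)=O(e^2\|\Phi\|_{C^L})$.
\end{claim}

\begin{proof}
We may assume that $f$ and $\Phi$ have norm one.
Each such $B$ is the operator product of two fixed edge expressions.
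If $A=Uu(K)+v(K)$ is one of them, then
\[A=Uu(\ov K)^\psi+v(\ov K)^\psi+\bigl(Uu'(\ov K)^\psi+v'(\ov K)^\psi\bigr)Y+O(Y^2).\]
So $A$ is $O(1)$-controlled. By \eqref{eq-second} and Claim~\ref{cl-threshold},
\[\Lambda_A(g)=\Lambda_U(u(\ov K)g)+(\nu\otimes\nu)(v(\ov K)g)+O(e^2\nr gb)=O(e^2\nr gb).\]
By Claim~\ref{cl-product}, $B$ is $O(1)$-controlled and $\Lambda_B(g)=O(e^2\nr g{2b})$.
Taylor's theorem and \eqref{eq-second} now yield
\[s_{B,f}(U)-s_{B,f}(W)=\Lambda_B(f(\ov K))+\ip{Bf'(\ov K)^\psi}Y+O(e^2)=O(e^2).\]

For the second statement, expand $\Phi$ around the values of $\ov S^\psi$ and $\ov K^\psi$.
The quadratic remainder has integral $O(e^2)$.
The term of order zero gives $\mu^{\otimes4}(F)$, where $F$ is a function on $\Sp^4$ that is invariant under orthogonal maps, $\nr FL=O(1)$ and $\sigma^{\otimes4}(F)=s_\Phi(W)$.
Substitute $\mu=\sigma+\nu$.
The terms with exactly one factor $\nu$ vanish by invariance, and those with at least two are $O(e^2)$ by \eqref{eq-basic}.

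Each term of order one is the integral of $X(x_i,x_j)$ or $Y(x_i,x_j)$ times an invariant function of $\psi(x_1),\ldots,\psi(x_4)$ with bounded $\nr\cdot{L-1}$-norm.
Integrating this function over the other two variables gives $g^\psi(x_i,x_j)+O(e)$ by Claim~\ref{cl-measure}, where $g$ is zonal and $\nr g{2b}=O(1)$.
So the term is $O(e^2)$ by \eqref{eq-second} and Claim~\ref{cl-coord}.
\end{proof}

We can now replace the constraints with polynomial ones.

\begin{claim}
\label{cl-absorb}
There exist $k$ and $C$, independent of $U$, such that $e^2\le C\eps_k(U)$.
\end{claim}

\begin{proof}
Let $\eta>0$. We show that there are $k$ and $C_\eta$, depending on $\eta$, such that
\begin{equation}
\label{eq-absorb}
E_i\le C_\eta\eps_k(U)+O(\eta e^2)\qquad\mbox{for }i=1,\ldots,5,
\end{equation}
where the constant in $O(\cdot)$ does not depend on $\eta$.
The claim follows by adding these inequalities and fixing a small $\eta$.
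For $i=4$ and $i=5$, the bound is immediate from the definitions.

We have $E_1=s_\Phi$ for a function $\Phi\in C^N(J^{12})$, and $s_\Phi(W)=0$.
Write $\Phi$ as a polynomial plus a function of $C^L$ norm at most $\eta$.
The polynomial contributes at most $C_\eta\eps_k(U)$ to $s_\Phi(U)-s_\Phi(W)$, and the remainder contributes $O(\eta e^2)$ by Claim~\ref{cl-smooth}.
Each summand of $E_3$ has the form
\[\int\rho(K)B^2-2s_{B,\rho\zeta_B}+s_{1,\rho\zeta_B^2}.\]
Its first term is a density expression, and the other two are treated in the same way as $s_\Phi$.

It remains to consider
\[E_2=\int\rho_0(K)\Delta^4-2\int(\rho_0\zeta_0)(K)\Delta^2+s_{1,\rho_0\zeta_0^2}.\]
Only the middle term is new. Claim~\ref{cl-smooth} does not apply to it, so we use a one-sided approximation.
By polynomial approximation followed by Hermite interpolation, there is a polynomial within $\eta$ of $\rho_0\zeta_0$ in $C^N(J)$ that has the same derivatives of order less than $N$ at the points of $Z'$.
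Subtract $C'\eta\prod_{s'\in Z'}(s-s')^N$ from it, where $C'$ is a large constant.
Since $N$ is even, we obtain $\rho_0\zeta_0=f+g$, where $f$ is a polynomial, $g\ge0$ on $J$, and
\[|g^{(j)}(s)|=O\bigl(\eta\dist(s,Z')^{N-j}\bigr)\qquad\mbox{for }0\le j\le N.\]
By \eqref{eq-zeta} and $N>2L$, the functions $g\zeta_\Delta$ and $g\zeta_\Delta^2$ have $C^L$ norm $O(\eta)$.
As $g(K)(\Delta-\zeta_\Delta(K))^2\ge0$, we have
\[-2\int g(K)\Delta^2\le-4s_{\Delta,g\zeta_\Delta}+2s_{1,g\zeta_\Delta^2},\]
with equality for $W$.
By Claim~\ref{cl-smooth}, the contribution of $g$ to $E_2(U)-E_2(W)$ is therefore at most $O(\eta e^2)$.
The polynomial $f$ gives a density expression, and \eqref{eq-absorb} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stab}]
By enlarging $C$, we may assume that $\eps$ is small.
Approximating the function $\Phi$ with $E_1=s_\Phi$ uniformly by a polynomial, we see that $E_1\le1/(100n)$ if $k$ is large and $\eps$ is small.
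So the claims apply, and $e^2=O(\eps)$.

Let $\gamma\in(0,1)$ satisfy $\gamma^{m+1}\ge e$.
A $1$-Lipschitz function on $\Sp$ with mean zero is uniformly within $O(\gamma^2)$ of a function with $\nr\cdot a$-norm $O(\gamma^{-2a})$.
Since $m+1=2a+2$, its integral with respect to $\nu$ is $O(\gamma^2)$ by Claim~\ref{cl-measure}.
By Kantorovich-Rubinstein duality, a uniform $x\in[0,1]$ and a uniform $p\in\Sp$ can be coupled so that ${\mathbb E}|\psi(x)-p|=O(\gamma^2)$.

Let $(y,q)$ be an independent copy of $(x,p)$.
With probability $1-O(\gamma)$, we have $|\psi(x)-p|\le\gamma$, $|\psi(y)-q|\le\gamma$ and $|p\cdot q-\tau|\ge3\gamma$.
On this event, $W(p,q)=W^\psi(x,y)$ and $|\psi(x)\cdot\psi(y)-\tau|\ge\gamma$.
By Claim~\ref{cl-D},
\[{\mathbb E}|U(x,y)-W(p,q)|=O\Bigl(\gamma+\gamma^{-m}\int D\Bigr)=O(\gamma).\]
Hence, $\delta_1(U,W)=O(\eps^{1/(2m+2)})$, and $2m+2=8d+28$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
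The first statement is Theorem~\ref{thm-stab} with $\eps=0$.
Constant graphons are finitely forcible~\cite{CGW}, so assume that $\alpha\ne\beta$.
Let $U'$ be a graphon with the same densities as $\beta+(\alpha-\beta)W$ of all graphs with at most $k$ vertices, where $k$ is large.
Expanding the products in the definition of density, we see that the kernel $U=(U'-\beta)/(\alpha-\beta)$ has the same densities of these graphs as $W$.
It is enough to show that $U$ is $\{0,1\}$-valued almost everywhere, since Theorem~\ref{thm-stab} then applies to it.

For this we use arguments of the kind found in~\cite{LS10,LS11}.
For $x=(x_1,\ldots,x_{d+3})$ and a tuple $y=(y_R)$ indexed by the subsets $R$ of $\{1,\ldots,d+3\}$, let
\[\Psi_U(x,y)=\prod_R\Bigl(\prod_{i\in R}U(x_i,y_R)\prod_{i\notin R}(1-U(x_i,y_R))\Bigr).\]
By Radon's theorem, half-spaces do not shatter any $d+3$ points of $\RR^{d+1}$, so $\Psi_W=0$.
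The integral of $\Psi_U(x,y)\Psi_U(x',y)\Psi_U(x,y')\Psi_U(x',y')$ is a density expression, and thus it is zero if $k$ is large.
It is also the sum of the fourth powers of the singular values of $\Psi_U$. Hence, $\Psi_U=0$ almost everywhere.
If the set where $U\notin\{0,1\}$ had positive measure, then by H\"older's inequality all pairs $(x_i,y_R)$ would lie in it with positive probability.
On this event $\Psi_U\ne0$, a contradiction.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm-stab} translates directly to finite graphs.
Apply it to the step graphon of a graph $G$, and assign to each vertex $v$ an independent random point $p_v\in\Sp$, sampled from the coupling conditioned on the step of $v$.
Taking expectations shows the following.
If the densities in $G$ of all graphs with at most $k$ vertices are within $\eps$ of those in $W_{d,\tau}$, then there are points $p_v$ such that all but at most $C\eps^{1/(8d+28)}|V(G)|^2$ pairs $u,v$ are adjacent exactly when $p_u\cdot p_v\ge\tau$.

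Symmetry alone does not make a graphon finitely forcible.
A graphon on the sphere that is a non-constant polynomial in $p\cdot q$ has finite rank and is not a step function, so it is not finitely forcible by a theorem of Lov\'asz and Szegedy~\cite{LS11}.
In our proof, symmetry reduces first-order errors to zonal ones, and the sharp threshold reduces these to finitely many.

We have not estimated the number $k$, and we do not expect the exponent in Theorem~\ref{thm-stab} to be optimal.
It would be interesting to find a small explicit forcing family for $W_{2,0}$, and to determine how $k$ must depend on $d$.
We also leave open whether the geometric graphons of flat tori and of compact hyperbolic manifolds of dimension at least two are finitely forcible.
Their isometry groups are not transitive on pairs of points at a given distance, so Claim~\ref{cl-threshold} would need a local substitute.

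\end{document}
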